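# Global Existence of Bohmian Mechanics without Finite Kinetic Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that almost all Bohmian trajectories exist for all times for the Friedrichs extension of every semibounded scalar Schrödinger operator, with any smooth potential on any open configuration space. No assumption is made on the shape of the singular set or on the kinetic energy. The theorem also allows spin, magnetic fields, and Hamiltonians that are unbounded below, under a sharp growth condition. For Coulomb and inverse-square centres in $\mathbb R^3$ we determine exactly which self-adjoint extensions have a global motion, confirming a conjecture of Berndl, Dürr, Goldstein, Peruzzi and Zanghì. Finally, we show that in every dimension $d\ge2$ essential self-adjointness alone does not imply global existence.

## 1 Introduction

In Bohmian mechanics [6] the configuration $Q_t$ of a system of particles moves in an open set $\Omega\subset\mathbb R^d$, guided by a wave function $\psi_t:\Omega\to\mathbb C^k$. We scale the coordinates so that $\hbar=1$ and all masses equal $1/2$. With $\nabla_A=\nabla-iA$, the equations of motion are

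$$\frac{dQ_t}{dt}=v(Q_t,t),\qquad v=2\,\mathrm{Im}\,\frac{\psi^*\nabla_A\psi}{|\psi|^2},\qquad i\partial_t\psi_t=H\psi_t. \tag{1}$$

Here $H$ is a self-adjoint realization of $L=-\nabla_A^2+V$. Singularities of the potentials are placed in $\partial\Omega$. A solution $Q_t$ may end in finite time at a node of $\psi$, at $\partial\Omega$, or at infinity.

Berndl, Dürr, Goldstein, Peruzzi and Zanghì [5, Theorem 3.1] proved, for $k=1$, $A=0$ and smooth vectors $\psi_0$ of $H$, that these events have $|\psi_0|^2$-probability zero under two hypotheses:

- **(G)** $\partial\Omega$ lies in finitely many planes of codimension three;
- **(K)** $\int_0^T\|\nabla\psi_t\|^2dt<\infty$ for all $T$.

Hypothesis (G) excludes walls and general singular sets. Hypothesis (K) can fail even for smooth vectors, for instance in a constant electric field, for the critical potential $-1/(4r^2)$, and for point interactions. The authors of [5] removed (K) on the half line. They conjectured [5, §4.3] that the motion is global for *every* self-adjoint extension of the Coulomb Hamiltonian on $C_0^\infty(\mathbb R^3\setminus\{0\})$.

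We prove three results.

1. Both (G) and (K) can be replaced by a single lower bound on the quadratic form of $L$, with the Dirichlet condition on $\partial\Omega$ (Theorem 3.3). In the semibounded scalar case nothing has to be assumed beyond the existence of the Friedrichs extension (Corollary 3.4).
2. For finitely many centres in $\mathbb R^3$ near which $r^2V$ stays in a compact subset of $(-5/4,3/4)$, an extension has a global motion if and only if no centre has a net flux (Theorem 4.1). With one centre this always holds, which proves the conjecture.
3. For every $d\ge2$ there is an essentially self-adjoint Hamiltonian with an eigenstate whose trajectories hit a point singularity with positive probability (Theorem 4.3). So (K) cannot simply be deleted from the theorem of [5], even when the dynamics of $\psi$ is unique.

The first result rests on two observations. The velocity does not change when $\nabla_A$ is replaced by $\nabla_A-X$ for a real vector field $X$. For a suitable $X$, the Hamiltonian controls $(\nabla_A-X)\psi$ even when it does not control $\nabla_A\psi$. Also, the approach to $\partial\Omega$ can be detected without using its geometry, through the relative error $|\psi-\varphi|/|\psi|$ of a compactly supported approximation $\varphi$.

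Section 2 fixes the setting. Section 3 contains the main theorem, and Section 4 treats the dependence on the self-adjoint extension.

The closest work after [5] is that of Teufel and Tumulka [15], who included spin, magnetic fields and the Dirac equation. They bound the expected variation of $\log|\psi|$, of $|q|$, and of the logarithm of the distance to the singular set along a trajectory. We use this first-moment method throughout. Their singular sets must have a differentiable distance function, and for the Schrödinger equation they verify their integral conditions by the kinetic energy arguments of [5]. Mikki [9] recently extended the method to equations with a source, for regular and Coulomb-type potentials. Trajectories at a point with nonzero net flux are discussed in [8].

Our field $X$ comes from the ground state representation, which is familiar from the study of diffusions [3]. The weight used at infinity, and the method of proving self-adjointness with it, go back to Sears [14] and Oleinik [11]; see also [7]. Theorem 4.3 is a Bohmian counterpart of the examples of Rauch and Reed [12], which separate classical from quantum completeness.

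## 2 Equivariance and Completeness

Our standing assumptions are the following.

- **A1:** $A$ is a smooth real vector field on $\Omega$, and $V$ is a smooth function on $\Omega$ with values in the Hermitian $k\times k$ matrices.
- **A2:** $H$ is a self-adjoint extension of $L|_{C_0^\infty(\Omega;\mathbb C^k)}$ in $L^2(\Omega;\mathbb C^k)$.
- **A3:** $\psi_0\in C^\infty(H)=\bigcap_n\mathcal D(H^n)$ and $\|\psi_0\|=1$.

Scalar products are antilinear in the first argument. We write $\|\psi\|_L=\|\psi\|+\|L\psi\|$, where $L$ acts on distributions in $\Omega$.

The function $\psi_t=e^{-itH}\psi_0$ is smooth on $\Omega\times\mathbb R$ (see the Appendix). The density $\rho=|\psi|^2$ and the current $j=2\,\mathrm{Im}\,\psi^*\nabla_A\psi$ satisfy $\partial_t\rho+\operatorname{div}j=0$, and $v=j/\rho$ is smooth on $\mathcal G=\{\rho>0\}$. Each $q_0$ with $\rho_0(q_0)>0$ therefore starts a unique maximal solution of (1). Let $\tau(q_0)$ be its forward lifetime, and let $\mathbf P=\rho_0\,dq$, with expectation $\mathbf E$.

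**Definition 2.1.** *$H$ is* complete *if, for every $\psi_0$ satisfying A3, $\mathbf P$-almost every maximal solution is defined for all $t\in\mathbb R$.*

We give all arguments for $t\ge0$. They apply equally to $t\le0$.

Liouville's formula and the continuity equation give $\rho_t(Q_t)\det(\partial Q_t/\partial q_0)=\rho_0$ on $\{\tau>t\}$. Hence the law of $Q_t$ on this event is $\rho_t\,dq$ restricted to the range of $Q_t$, as in [5, 15]. For every Borel function $f\ge0$ on $\mathcal G$ it follows that

$$\mathbf E\int_0^{\tau\wedge T}f(Q_t,t)\,dt\le\int_0^T\!\!\int_{\{\rho_t>0\}}f\rho\,dq\,dt. \tag{2}$$

If $\tau=\infty$ almost surely, then $Q_t$ has law $\rho_t\,dq$. This is equivariance.

## 3 Global existence

### 3.1 The strategy

Call $w\in C^\infty(\mathbb R^d)$ a *weight* if $0<w\le1$, $\nabla w$ is bounded, and

$$\sigma(q):=\inf_\gamma\int_\gamma w\,|dq|\longrightarrow\infty\qquad(|q|\to\infty),$$

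where $\gamma$ runs over the curves from $0$ to $q$. With $\langle q\rangle=(1+|q|^2)^{1/2}$ and $0<c\le1$, examples are $w=c$ and $w=c/\big(\langle q\rangle\log(e+\langle q\rangle)\big)$.

For a function $F$ on $\mathcal G$ put $\dot F=\partial_tF+v\cdot\nabla F$. The following variant of the arguments of [5, 15] disposes of the nodes and of infinity.

**Lemma 3.1.** *Assume A1–A3, and let $T<\infty$.*

*(a) Almost surely, if $\tau\le T$ then the path $\{Q_t:0\le t<\tau\}$ lies in no compact subset of $\Omega$.*

*(b) If $\int_0^T\!\int_\Omega w|j|\,dq\,dt<\infty$ for some weight $w$, then almost surely $Q_t$ is bounded on $[0,\tau\wedge T)$.*

*Proof.* (a) Let $K\subset\Omega$ be compact and $F=\log\rho$. Then $\rho|\dot F|\le|\partial_t\rho|+4|\nabla_A\psi|^2$, which is bounded on $K\times[0,T]$. By (2), $F$ is bounded along almost every path that stays in $K$ up to time $\tau\wedge T$. Such a path stays in a compact subset of $\mathcal G$, so $\tau>T$. Now exhaust $\Omega$ by countably many sets $K$.

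(b) We have $\sigma(Q_t)\le\sigma(Q_0)+\int_0^t(w|v|)(Q_s,s)\,ds$. By (2), the integral up to $\tau\wedge T$ has finite expectation. ∎

It remains to keep bounded paths away from $\partial\Omega$.

### 3.2 The cutoff argument

Let $X$ be any smooth real vector field on $\Omega$, and put $D=\nabla_A-X$. For every smooth $\eta$,

$$j=2\,\mathrm{Im}\,\psi^*D\psi,\qquad \nabla|\eta|^2=2\,\mathrm{Re}\,\eta^*D\eta+2X|\eta|^2. \tag{3}$$

Let $B_R$ be the open ball of radius $R$ about $0$, and let $\Omega_R=\Omega\cap B_R$.

**Proposition 3.2.** *Assume A1–A3. Suppose that there are a field $X$ and a weight $w$ such that the following hold for all $T,R<\infty$.*

*(i) $\int_0^T\|wD\psi_t\|^2dt<\infty$.*

*(ii) There are smooth functions $\varphi_N$ on $\Omega\times[0,T]$, vanishing for $q$ outside compact sets $K_N\subset\Omega$, such that $\eta_N=\psi-\varphi_N$ satisfies*

$$\int_{\Omega_R}|\eta_N(q,0)|^2dq+\int_0^T\!\!\int_{\Omega_R}\big(|\eta_N|^2+|\partial_t\eta_N|^2+|D\eta_N|^2\big)\,dq\,dt\longrightarrow0 .$$

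*Then $\mathbf P(\tau<\infty)=0$.*

*Proof.* Since $|j|\le2|\psi||D\psi|$, (i) and Lemma 3.1(b) show that paths are almost surely bounded on $[0,\tau\wedge T)$. So it suffices to prove that the event

$$\mathcal B=\{\tau\le T,\ Q_t\in B_R\text{ for all }0\le t<\tau\}$$

has probability zero.

Choose a smooth $f:[0,\infty)\to[0,1]$ with $f=0$ on $[0,1/4]$ and $f=1$ on $[1,\infty)$. On $\mathcal G$ put

$$g_N=|\eta_N|^2/\rho,\qquad F_N=f(g_N).$$

Then $F_N=1$ for $q\notin K_N$. By Lemma 3.1(a), almost every path in $\mathcal B$ leaves $K_N$. Along such a path either $F_N$ is initially nonzero, or its variation is at least one. The first alternative requires $|\eta_N|>|\psi|/2$ at $(q_0,0)$. Thus (2) gives

$$\mathbf P(\mathcal B)\le4\int_{\Omega_R}|\eta_N(q,0)|^2dq+\|f'\|_\infty\iint_{E_N}\rho\,|\dot g_N|\,dq\,dt, \tag{4}$$

where $E_N=\mathcal G\cap(\Omega_R\times[0,T])\cap\{1/4\le g_N\le1\}$.

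The terms containing $X$ cancel when (3) is used to differentiate $g_N$:

$$\rho\nabla g_N=2\,\mathrm{Re}\,\eta_N^*D\eta_N-2g_N\,\mathrm{Re}\,\psi^*D\psi .$$

The same formula holds with $\nabla$ and $D$ replaced by $\partial_t$. On $E_N$ we have $|\eta_N|\le|\psi|$ and $|v|\le2|D\psi|/|\psi|$. Therefore

$$\rho|\dot g_N|\le\big(2|\psi||\partial_t\eta_N|+4|D\psi||D\eta_N|\big)+\big(2|\psi||\partial_t\psi|+4|D\psi|^2\big).$$

The functions $\psi$, $\partial_t\psi=-iH\psi$ and $D\psi$ are square integrable on $\Omega_R\times[0,T]$. The integral of the first bracket thus tends to zero by (ii) and Schwarz's inequality.

The second bracket is a fixed integrable function. Since $\eta_N\to0$ in $L^2$, and $|\eta_N|\ge|\psi|/2>0$ on $E_N$, the Lebesgue measure of $E_N$ tends to zero. So the integral of the second bracket over $E_N$ also tends to zero, and (4) yields $\mathbf P(\mathcal B)=0$. ∎

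### 3.3 The existence theorem

In place of (G) and (K) we assume:

- **B:** There are a real $V_0\in C^\infty(\Omega)$ with $V\ge V_0\mathbf 1$, and a weight $w$, such that
$$\int\big(|\nabla\varphi|^2+V_0|\varphi|^2\big)\ge-\int w^{-2}|\varphi|^2\qquad\text{for all }\varphi\in C_0^\infty(\Omega).$$

For $k=1$ one takes $V_0=V$. No fraction of the kinetic energy needs to be left over in this inequality, and $A$ is unrestricted.

We use the Allegretto–Piepenbrink theorem [1, 10]: *if $U$ is real and smooth on a connected open set, and $-\Delta+U\ge0$ on test functions, then $\Delta h=Uh$ has a smooth solution $h>0$.* Apply it to $U=V_0+w^{-2}$ on each component of $\Omega$, and put

$$X=\nabla h/h,\qquad D=\nabla_A-X,\qquad Y=V-V_0\ge0 .$$

Since $\operatorname{div}X+|X|^2=V_0+w^{-2}$, we obtain

$$L=D^\dagger D+Y-w^{-2}, \tag{5}$$

where $D^\dagger$ is the formal adjoint. Let $\mathcal F\subset L^2$ be the closure of $C_0^\infty(\Omega;\mathbb C^k)$ in the norm

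$$\|\varphi\|_{\mathcal F}^2=\|\varphi\|^2+\|D\varphi\|^2+\|Y^{1/2}\varphi\|^2 .$$

On test functions this equals $(\varphi,L\varphi)+\|\varphi/w\|^2+\|\varphi\|^2$. The *Dirichlet realization* $H_D$ is $L$ on the domain

$$\mathcal D(H_D)=\{\psi\in L^2:\ L\psi\in L^2,\ \chi\psi\in\mathcal F\text{ for all }\chi\in C_0^\infty(\mathbb R^d)\}.$$

**Theorem 3.3.** *Let $\Omega\subset\mathbb R^d$ be any open set, and assume A1 and B. Then $H_D$ is a self-adjoint extension of $L|_{C_0^\infty}$, and $H_D$ is complete.*

**Corollary 3.4.** *Let $\Omega$ be any open set, and assume A1.*

*(a) If $V\ge V_0\mathbf 1$ with $V_0$ smooth and $-\Delta+V_0$ bounded below on $C_0^\infty(\Omega)$, then the Friedrichs extension of $L$ is complete. In particular this holds for every semibounded scalar operator $-\Delta+V$.*

*(b) If B holds and $L|_{C_0^\infty}$ is essentially self-adjoint, then its closure is complete.*

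*Proof.* In (a), B holds with a constant weight, and $\mathcal F$ is the form domain of the Friedrichs extension $H_F$. This space is invariant under multiplication by $\chi\in C_0^\infty(\mathbb R^d)$. Hence $H_F\subset H_D$, and equality follows since both are self-adjoint. In (b), $H_D$ is the only self-adjoint extension. ∎

Assumption B covers, for example, any number of particles with Coulomb interactions, in an arbitrary region and an arbitrary smooth magnetic field, with an additional smooth potential bounded below by $-C\langle q\rangle^2\log^2(e+\langle q\rangle)$.

*Proof of Theorem 3.3.* We need two lemmas, which are proved below.

**Lemma 3.5.** *For $\psi\in\mathcal D(H_D)$ and real $\chi\in C_0^\infty(\mathbb R^d)$,*

$$\|\chi\psi\|_{\mathcal F}\le C_\chi\|\psi\|_L,\qquad\|wD\psi\|\le C\|\psi\|_L .$$

**Lemma 3.6.** *$H_D$ is self-adjoint.*

Let $\psi_0$ satisfy A3 for $H=H_D$. Since $\|\psi_t\|_L$ is constant, Lemma 3.5 gives condition (i) of Proposition 3.2.

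For (ii), choose $\chi=1$ on $B_R$. The curve $t\mapsto\psi_t$ is smooth in the graph norm, so by Lemma 3.5 the curve $u_t=\chi\psi_t$ is smooth in $\mathcal F$. The space $\mathcal F$ is separable, and the Gram–Schmidt procedure gives an orthonormal basis $(e_n)$ consisting of test functions. Put

$$\varphi_N(q,t)=\sum_{n\le N}(e_n,u_t)_{\mathcal F}\,e_n(q).$$

The projections onto the span of $e_1,\dots,e_N$ converge to the identity uniformly on compact subsets of $\mathcal F$. Hence $\varphi_N\to u$ and $\partial_t\varphi_N\to\partial_tu$ in $\mathcal F$, uniformly on $[0,T]$. This gives (ii), and Proposition 3.2 applies. ∎

*Proof of Lemma 3.5.* A bounded real Lipschitz function $\theta$ on $\mathbb R^d$ is a bounded multiplier of $\mathcal F$. Indeed, for a test function $\varphi$, mollification shows that $\theta\varphi\in\mathcal F$, and $D(\theta\varphi)=\theta D\varphi+\varphi\nabla\theta$.

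Let $\psi\in\mathcal D(H_D)$. Then $D\psi$ and $Y^{1/2}\psi$ are square integrable on bounded subsets of $\Omega$. By (5) and density, every $\varphi\in\mathcal F$ with bounded support satisfies

$$(\varphi,L\psi)=(D\varphi,D\psi)+(Y^{1/2}\varphi,Y^{1/2}\psi)-(\varphi/w,\psi/w). \tag{6}$$

Take $\varphi=\theta^2\psi$, with $\theta$ Lipschitz and compactly supported in $\mathbb R^d$. The real part of (6) becomes

$$\|D(\theta\psi)\|^2+\|Y^{1/2}\theta\psi\|^2=\mathrm{Re}(\theta^2\psi,L\psi)+\|\psi\nabla\theta\|^2+\|\theta\psi/w\|^2. \tag{7}$$

The choice $\theta=\chi$ gives the first estimate.

For the second, let $\chi_n=(1-\sigma/n)_+$. These functions have compact support, increase to $1$, and satisfy $|\nabla\chi_n|\le w/n$. For $\theta=w\chi_n$ we have $\theta\le w\le1$ and $|\nabla\theta|\le\|\nabla w\|_\infty+1$. So (7) gives $\|w\chi_nD\psi\|\le C\|\psi\|_L$ uniformly in $n$. Let $n\to\infty$. ∎

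*Proof of Lemma 3.6.* Taking $\varphi=\chi_n\psi$ in (6), we find

$$|\mathrm{Im}(\chi_n\psi,L\psi)|=|\mathrm{Im}(\psi\nabla\chi_n,D\psi)|\le n^{-1}\|\psi\|\,\|wD\psi\|\longrightarrow0 .$$

Thus $H_D$ is symmetric. It remains to show that $H_D\pm i$ is onto.

Let $H_n$ be the self-adjoint operator of the closed semibounded form

$$\|D\varphi\|^2+\|Y^{1/2}\varphi\|^2-\int\min(w^{-2},n)|\varphi|^2,\qquad\varphi\in\mathcal F.$$

For $f\in L^2$ put $u_n=(H_n\pm i)^{-1}f$. Then $\|u_n\|\le\|f\|$ and $\|H_nu_n\|\le\|f\|$. Identity (7) holds for $u_n$, with $L$ replaced by $H_n$ and $w^{-2}$ by $\min(w^{-2},n)$. So $\chi u_n$ is bounded in $\mathcal F$ for each $\chi\in C_0^\infty(\mathbb R^d)$.

Let $u$ be a weak $L^2$ limit point of $(u_n)$. Then $\chi u\in\mathcal F$ for each $\chi$. For a test function $\varphi$ we have $H_n\varphi=L\varphi$ when $n$ is large, so $(L\pm i)u=f$ in distributions. Hence $u\in\mathcal D(H_D)$. ∎

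### 3.4 Remarks

**3.4.1.** Theorem 3.1 of [5] is the case $X=0$, $w=1$ of Proposition 3.2. To obtain $\varphi_N$, cut off $\psi$ outside $B_R$ and at distance of order $1/N$ from each plane in (G). Condition (ii) then follows from (K), Hardy's inequality and dominated convergence.

**3.4.2.** Here are two cases of Theorem 3.3 in which (K) fails.

- For $V=r^2-1/(4r^2)$ on $\mathbb R^3\setminus\{0\}$, the Friedrichs extension has the eigenfunction $r^{-1/2}e^{-r^2/2}$, whose gradient is not in $L^2$.
- For $V=q$ on $\mathbb R$ and $p=-i\,d/dq$, we have $H=e^{ip^3/3}\,q\,e^{-ip^3/3}$. The vector $\psi_0=e^{ip^3/3}1_{[0,1]}$ has bounded energy support, but $\|p\psi_t\|=\infty$ for all $t$.

**3.4.3.** The growth allowed in B is sharp. On $\Omega=\mathbb R^d$ the operator $H_D$ is the maximal operator. So if $V\ge-C\langle q\rangle^2\log^2(e+\langle q\rangle)$, there is exactly one self-adjoint extension, and it is complete.

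The power of the logarithm cannot be raised. For $\varepsilon>0$ take on $\mathbb R$ the probability density $\rho=c\,\langle q\rangle^{-1}\log^{-1-\varepsilon}(e+\langle q\rangle)$, and set

$$\psi=\sqrt\rho\,\exp\Big(i\int_0^q\rho^{-1}\Big),\qquad V=\frac{(\sqrt\rho)''}{\sqrt\rho}-\rho^{-2}\ge-C\langle q\rangle^2\log^{2+2\varepsilon}(e+\langle q\rangle).$$

Then $L\psi=0$, and $L$ is symmetric on $C_0^\infty+\mathbb C\psi$. The deficiency indices are finite and equal, so $\psi$ is an eigenvector of some self-adjoint extension. Its velocity is $2/\rho$, and every trajectory reaches infinity before time $1/2$.

## 4 Global existence and self-adjoint extensions

In this section $k=1$ and $A=0$. We use Weyl's theory in the following form [13, Appendix to §X.1]. An endpoint of $(0,\infty)$ is *limit circle* for $-d^2/dr^2+P(r)$ if all solutions of $u''=Pu$ are square integrable near it, and *limit point* otherwise. Both deficiency indices on $C_0^\infty(0,\infty)$ equal the number of limit circle endpoints. Infinity is limit point if $P$ is bounded there. For $P=c/r^2$, the origin is limit point exactly when $c\ge3/4$.

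**4.1. Point singularities.** Let $\Omega=\mathbb R^3\setminus\{z_1,\dots,z_m\}$ and $r_a=|q-z_a|$. Assume:

- **P:** $V\in C^\infty(\Omega)$ is real, $V\ge-w^{-2}$ outside a bounded set for some weight $w$, and for each $a$
$$-\tfrac54<\liminf_{q\to z_a}r_a^2V\le\limsup_{q\to z_a}r_a^2V<\tfrac34 .$$

Choose real $\zeta_a\in C_0^\infty(\mathbb R^3)$, equal to $1$ near $z_a$, with small disjoint supports. Put $\zeta_0=1-\sum_{a\ge1}\zeta_a$. Interior elliptic estimates give $\|\zeta_a\psi\|_L\le C\|\psi\|_L$. Hence

$$\Phi_a(\psi)=2\,\mathrm{Im}\,\big(\zeta_a\psi,L(\zeta_a\psi)\big)$$

is continuous in the graph norm. Expanding $L(\zeta_a\psi)$ gives

$$\Phi_a(\psi_t)=\frac d{dt}\int\zeta_a^2\rho_t\,dq-\int j\cdot\nabla(\zeta_a^2)\,dq. \tag{8}$$

So for $a\ge1$, $\Phi_a$ is the net flux of probability out of $z_a$.

**Theorem 4.1.** *Assume P. A self-adjoint extension $H$ of $L|_{C_0^\infty(\Omega)}$ is complete if and only if $\Phi_a=0$ on $\mathcal D(H)$ for $a=1,\dots,m$. If $m=1$, every self-adjoint extension is complete.*

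This includes all extensions of the Coulomb Hamiltonian and all one-centre point interactions [2]. It also includes all extensions for $V=-c/r^2$ with $1/4<c<5/4$, none of which is bounded below. The potential need not be central. The main step is that zero net flux forces the absolute flux to be small.

**Lemma 4.2.** *Let $V$ be real and smooth on $\mathbb R^3\setminus\{0\}$, with $|r^2V+1/4|\le\kappa<1$. If $\psi,L\psi\in L^2$ and $\mathrm{Im}(\psi,L\psi)=0$, then*

$$\int_{r<1}\frac{|j|}{r}\,dq\le C\|\psi\|_L^2 .$$

*Proof.* Let $M$ and $M_0$ be the closures of $L$ and of $-\Delta-1/(4r^2)$ on $C_0^\infty(\mathbb R^3\setminus\{0\})$.

*The minimal domain.* Put $s=-\log r$, and write a component of a test function as $\varphi=r^{1/2}g(s)Y_l$, where $Y_l$ is a normalized spherical harmonic. With $\lambda=l(l+1)$,

$$\|\varphi/r^2\|=\|g\|_{L^2(ds)},\qquad\|M_0\varphi\|=\big\|\big(\lambda-(\partial_s-1)^2\big)g\big\|_{L^2(ds)} .$$

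The symbol has squared modulus $(\lambda-1+\xi^2)^2+4\xi^2$. This is at least $1$, both for $\lambda=0$ and for $\lambda\ge2$. Summing over components gives the Rellich inequality $\|\varphi/r^2\|\le\|M_0\varphi\|$. Consequently

$$\|(M-M_0)\varphi\|\le\kappa\|M_0\varphi\|,$$

and $M$ and $M_0$ have the same domain. Integration by parts gives $\|\nabla\varphi/r\|^2=\mathrm{Re}(\varphi/r^2,-\Delta\varphi)+\|\varphi/r^2\|^2$. Altogether,

$$\|\varphi/r^2\|+\|\nabla\varphi/r\|\le C\|M\varphi\|,\qquad\varphi\in\mathcal D(M). \tag{9}$$

*The maximal domain.* For $M_0$, only the sector $l=0$ has a limit circle endpoint, so the deficiency indices are $(1,1)$. The relative bound above gives $M\pm i=(1+K_\pm)(M_0\pm i)$ with $\|K_\pm\|\le\kappa$. Since $1+K_\pm$ is invertible, $M$ also has indices $(1,1)$; compare [4].

As $L$ is real, we can write $\mathcal D(M^*)=\mathcal D(M)\oplus\operatorname{span}(u_1,u_2)$ with real $u_1,u_2$. The projections of this direct sum are bounded in the graph norm. Decompose $\psi=\varphi+u$, with $u=c_1u_1+c_2u_2$. Then

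$$\mathrm{Im}(\psi,L\psi)=\beta\,\mathrm{Im}(\bar c_1c_2),\qquad\beta=(u_1,Lu_2)-(u_2,Lu_1).$$

Here $\beta\ne0$, because $M^*$ is not symmetric. The hypothesis therefore makes $u$ a constant multiple of a real function, and so $\mathrm{Im}\,\bar u\nabla u=0$.

*The current.* For $\theta=\min\{2(r-\delta)_+,\,r,\,(2-r)_+\}$ with $\delta>0$ we have

$$\|\nabla(\theta u)\|^2=\mathrm{Re}(\theta^2u,Lu)+\|u\nabla\theta\|^2-\int V\theta^2|u|^2\le C\|u\|_L^2 .$$

Letting $\delta\to0$ gives $\|r\nabla u\|_{L^2(r<1)}\le C\|u\|_L$. Since $u$ carries no current of its own,

$$\int_{r<1}\frac{|j|}r\,dq\le2\big(\|\varphi\|+\|u\|\big)\|\nabla\varphi/r\|+2\|\varphi/r^2\|\,\|r\nabla u\|_{L^2(r<1)} .$$

The lemma now follows from (9). ∎

*Proof of Theorem 4.1.* We first look at infinity. Choose a real potential that is smooth on $\mathbb R^3$ and equals $V$ near $\operatorname{supp}\zeta_0$. It satisfies B on $\mathbb R^3$, with a constant multiple of $w$. For $\psi\in\mathcal D(H)$, the function $\zeta_0\psi$ is in $H^2_{\rm loc}(\mathbb R^3)$, and so belongs to the corresponding domain $\mathcal D(H_D)$. By Lemmas 3.5 and 3.6 and by (3),

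$$\Phi_0(\psi)=0,\qquad\int_{|q|>R}w|j|\,dq\le C\|\psi\|_L^2 \tag{10}$$

for a fixed large $R$.

For $a\ne b$ the supports of $\zeta_a$ and $\zeta_b$ meet in a compact subset of $\Omega$. Integrating by parts there shows that the cross terms in $\mathrm{Im}(\psi,L\psi)$ cancel. Hence

$$\sum_{a=1}^m\Phi_a(\psi)=2\,\mathrm{Im}(\psi,H\psi)=0.$$

In particular, the condition of the theorem is automatic for $m=1$.

Suppose now that all $\Phi_a$ vanish on $\mathcal D(H)$, and let $\psi_0$ satisfy A3. By P, on the support of $\zeta_a$ the potential agrees with a translate of one allowed in Lemma 4.2. Applying that lemma to $\zeta_a\psi_t$ gives, for some $\delta>0$,

$$\sup_t\int_{r_a<\delta}\frac{|j|}{r_a}\,dq<\infty. \tag{11}$$

By (10), (11) and the smoothness of $j$, Lemma 3.1(b) applies. By (2) and (11), the variation of $\log r_a(Q_t)$ within $\{r_a<\delta\}$ is almost surely finite up to time $\tau\wedge T$. So almost every path stays in a compact subset of $\Omega$, and Lemma 3.1(a) gives $\tau>T$.

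Conversely, suppose that $H$ is complete. Since $\nabla(\zeta_a^2)$ has compact support in $\Omega$, equivariance gives

$$\int\zeta_a^2(\rho_t-\rho_0)\,dq=\mathbf E\int_0^t\big(v\cdot\nabla(\zeta_a^2)\big)(Q_s,s)\,ds=\int_0^t\!\!\int j\cdot\nabla(\zeta_a^2)\,dq\,ds .$$

By (8), $\Phi_a$ vanishes on $C^\infty(H)$. This space is a core for $H$, so $\Phi_a$ vanishes on $\mathcal D(H)$. ∎

**4.2. Essential self-adjointness is not enough.** On the half line, every extension is complete as soon as infinity is limit point [5, Theorem 4.1]. In higher dimensions, inward and outward fluxes in different directions can cancel. This can happen even when there is no freedom in the boundary condition.

**Theorem 4.3.** *For every $d\ge2$ there is a smooth real central potential $V$ on $\Omega=\mathbb R^d\setminus\{0\}$, vanishing at infinity, with the following properties.*

*(a) $-\Delta+V$ is essentially self-adjoint on $C_0^\infty(\Omega)$.*

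*(b) Its closure has an eigenfunction whose trajectories reach the origin in finite time with positive probability.*

*Proof.* Put $s=-\log r$ and $U(s)=r^2V+(d-2)^2/4$. A prime denotes $d/ds$. The function $r^{1-d/2}f(s)Y_l$ is annihilated by $L$ exactly when

$$f''=(U+\lambda)f,\qquad\lambda=l(l+d-2). \tag{12}$$

Its squared norm is $\int|f|^2e^{-2s}ds$. Let $\nu=d-1$, the value of $\lambda$ for $l=1$. We construct solutions $a$ for $\lambda=0$ and $b$ for $\lambda=\nu$, and read off $U$ from them.

*Step 1: The potential.* For $n\ge1$ let

$$\delta_n=e^{-n^5},\qquad I_n=[n\pi/2-\delta_n,\ n\pi/2+\delta_n].$$

Choose $\beta_n\ge0$ smooth, supported in $I_n$, with integral one. For $S>0$ define

$$g(S)=\frac9{S^2}+\sum_{n\ge1}n^4\beta_n(S),\qquad s=\int_1^S\sqrt g,\qquad W=\exp\Big(\nu\int_1^Sg\cos\sin\Big).$$

Since $\int\sqrt{n^4\beta_n}\le n^2\sqrt{2\delta_n}$ is summable, $s=3\log S+O(1)$. Thus $S\mapsto s$ is a diffeomorphism onto $\mathbb R$, and $e^{-2s}$ is comparable to $S^{-6}$. Since $|\cos S\sin S|\le\delta_n$ on $I_n$, the function $W$ is bounded above and below by positive constants for $S\ge1$, that is, for $s\ge0$. Set

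$$a=W^{1/2}g^{1/4}\cos S,\qquad b=W^{1/2}g^{1/4}\sin S .$$

Using $dS/ds=g^{-1/2}$, we find

$$ab'-a'b=W,\qquad W'=\nu ab. \tag{13}$$

So $ab''-a''b=\nu ab$. The functions $a$ and $b$ have no common zero, and $a''/a=b''/b-\nu$ wherever both are nonzero. These two quotients therefore define a smooth function $U$ on $\mathbb R$ with

$$a''=Ua,\qquad b''=(U+\nu)b .$$

This determines $V$.

On $0<S\le1$ we have $d/ds=(S/3)\,d/dS$. There $W$ and $a$ are $S^{9\nu}$ and $S^{(9\nu-1)/2}$, respectively, times positive smooth functions on $[0,1]$. Hence $U$ is bounded for $s\le0$, and $V=O(r^{-2})$ at infinity. Moreover,

$$\int(a^2+b^2)e^{-2s}ds=\int Wg\,e^{-2s}dS\le C\int_0^1S^{9\nu-8}dS+C\int_1^\infty S^{-8}dS+C\sum_nn^{-2}<\infty. \tag{14}$$

*Step 2: Essential self-adjointness.* Every sector is limit point at $r=\infty$. It suffices to show that every sector is also limit point at $r=0$. Fix $\lambda$, and suppose on the contrary that all solutions of (12) satisfy $\int_0^\infty|f|^2e^{-2s}ds<\infty$. Constants below may depend on $\lambda$ and on the solution.

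Define $Z=(x,y)^{\sf T}$ by $f=xa+yb$ and $f'=xa'+yb'$. Variation of constants turns (12) into

$$\frac{dZ}{dS}=g(S)\,\Gamma(S)Z,\qquad\Gamma(S)=\begin{pmatrix}-\sin S\\ \cos S\end{pmatrix}\begin{pmatrix}\lambda\cos S&(\lambda-\nu)\sin S\end{pmatrix}.$$

The matrix $\Gamma_n=\Gamma(n\pi/2)$ is nilpotent:

$$\Gamma_n=\begin{pmatrix}0&0\\ \lambda&0\end{pmatrix}\ \ (n\text{ even}),\qquad\Gamma_n=\begin{pmatrix}0&\nu-\lambda\\0&0\end{pmatrix}\ \ (n\text{ odd}).$$

On $I_n$ we have $\Gamma=\Gamma_n+O(\delta_n)$, and $\int_{I_n}g=n^4+o(1)$. By Duhamel's formula and Gronwall's inequality, the propagator from $S_0$ to $S$ within $I_n$ is

$$1+\Big(\int_{S_0}^Sg\Big)\Gamma_n+O\big(\delta_nn^4e^{Cn^4}\big)=1+\Big(\int_{S_0}^Sg\Big)\Gamma_n+O(e^{-n}). \tag{15}$$

The square integrability of $f$ gives

$$C\ge\int_{I_n}Wg\,|x\cos S+y\sin S|^2e^{-2s}dS\ge c\,n^{-2}\min_{I_n}|x\cos S+y\sin S|^2 .$$

The minimum of $|x\cos S+y\sin S|$ on $I_n$ is thus at most $Cn$.

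Let $n$ be large and even, and let $S_0\in I_n$. By (15), throughout $I_n$ we have $x=x(S_0)+O(e^{-n})|Z(S_0)|$ and $|y\sin S|\le C\delta_nn^4|Z(S_0)|$. It follows that

$$|x(S_0)|\le Cn+Ce^{-n}|Z(S_0)|. \tag{16}$$

For odd $n$ the same argument gives (16) with $y$ in place of $x$.

Let $J_n$ be the closed interval between $I_n$ and $I_{n+1}$. On it the propagator is $1+O(n^{-2})$. Estimate (16) controls $x$ at one endpoint of $J_n$ and $y$ at the other. So $|Z|\le Cn+O(n^{-2})|Z|$ on $J_n$, and therefore $|Z|\le Cn$ there for large $n$.

Apply this to both columns of a fundamental matrix $\mathbf Z$. The Wronskian of the two solutions of (12) equals $W\det\mathbf Z$ and is a nonzero constant. Hence $|\det\mathbf Z|$ is bounded below, and both $\mathbf Z$ and $\mathbf Z^{-1}$ are $O(n)$ on $J_n$. The propagator across $I_n$ is therefore $O(n^2)$.

On the other hand, $\lambda$ and $\nu-\lambda$ cannot both vanish. By (15), this propagator has norm at least $cn^4$ for all large even $n$, or for all large odd $n$. This contradiction proves (a).

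*Step 3: The trajectories.* Let $\vartheta$ be the angle to a fixed axis, and put

$$\psi=c\,r^{1-d/2}\big(a(s)+i\,b(s)\cos\vartheta\big),$$

normalized by means of (14). Then $L\psi=0$. By (a) the closure $H$ is the maximal operator, so $H\psi=0$. In particular $\psi$ satisfies A3, and $\psi_t=\psi$. Equation (1) reads

$$\frac{ds}{dt}=\frac{2W\cos\vartheta}{r^2(a^2+b^2\cos^2\vartheta)},\qquad\frac{d\vartheta}{dt}=\frac{-2ab\sin\vartheta}{r^2(a^2+b^2\cos^2\vartheta)} .$$

By (13), $W\sin^\nu\vartheta$ is a constant of the motion.

Let $W_*=\inf_{s\ge0}W>0$, and start in the nonempty open set

$$\{s>0,\quad 0<\vartheta<\pi/2,\quad W\sin^\nu\vartheta<W_*/2\}.$$

Since $\psi\neq0$ there, this set has positive probability. As long as $s\ge0$, the conservation law gives $\sin^\nu\vartheta<1/2$, so $\cos\vartheta$ stays above a positive constant. Hence $s$ increases, the path meets no node, and

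$$\frac{dt}{ds}\le Ce^{-2s}(a^2+b^2).$$

By (14), $s$ reaches $+\infty$ in finite time. This proves (b). ∎

For $d\ge3$ this example satisfies every hypothesis of [5, Theorem 3.1] except (K). By Corollary 3.4(b), no such example satisfies B; in particular, none is semibounded. We do not know whether an essentially self-adjoint Hamiltonian with $A=0$ and a potential smooth on all of $\mathbb R^d$ can send trajectories to infinity in finite time with positive probability.

## Appendix: Smoothness of $\psi$

For $k=1$ and $A=0$ this is proved in the appendix of [5]. In general, $H$ acts as $L$ on distributions. The principal part of $L$ is $-\Delta$ and its coefficients are smooth, so interior elliptic regularity gives

$$\|\phi\|_{H^{2n}(O)}\le C_{n,O}\big(\|\phi\|+\|H^n\phi\|\big),\qquad\phi\in\mathcal D(H^n),$$

for every ball $O$ with closure in $\Omega$. Under A3, the curve $t\mapsto\psi_t$ is smooth in the graph norm of every $H^n$. By Sobolev's embedding it is then smooth with values in $C^p(\overline O)$ for every $p$. Hence $\psi\in C^\infty(\Omega\times\mathbb R)$, and $\psi$ solves the Schrödinger equation classically.
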